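\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ssm}{s_{\mathrm{sm}}}
\newcommand{\slg}{s_{\mathrm{lg}}}
\newcommand{\sSob}{s_{\mathrm{Sob}}}

\begin{document}

\title[A short proof of the Strichartz estimates on Zoll manifolds]
{A short proof of the Strichartz estimates for the Schr\"odinger equation on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the optimal $L^q_{t,x}$ estimates of Huang and Sogge for the Schr\"odinger equation on Zoll manifolds. A single $TT^*$ argument covers all $d\ge2$ and $2\le q\le\infty$. It transfers the Strichartz estimates on the circle to the manifold, with the time variable of the half-wave group acting as the point on the circle. The proof uses neither bilinear oscillatory integral estimates nor eigenfunction bounds.
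\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $d\ge2$. We write $P=\sqrt{-\Delta_g}$ and $\|f\|_{H^s(M)}=\|(I+P)^sf\|_{L^2(M)}$. The Cauchy problem
\begin{equation}\label{schr}
i\partial_tu=\Delta_gu,\qquad u(\,\cdot\,,0)=f,
\end{equation}
is solved by $u=e^{itP^2}f$. Burq, G\'erard and Tzvetkov \cite{BGT04} showed that, on any such manifold, the Euclidean $L^p_tL^q_x$ Strichartz estimates hold for unit time at the cost of $1/p$ derivatives. The manifold is called \emph{Zoll} if its geodesics are all closed and share a minimal period $T$. For these manifolds Huang and Sogge \cite{HS} found the optimal loss when $p=q$. It is governed by the exponents
\[
\ssm=\tfrac{d-1}2\bigl(\tfrac12-\tfrac1q\bigr),\qquad
\slg=\tfrac{d-1}2-\tfrac dq,\qquad
\sSob=\tfrac d2-\tfrac{d+2}q .
\]
Our purpose is to give a simpler proof of their theorem.

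\begin{theorem}[Huang--Sogge]\label{main}
Suppose that $(M,g)$ is a smooth Zoll manifold of dimension $d\ge2$ and that $2\le q\le\infty$. If $s>\mu(q)=\max\{\ssm,\slg,\sSob\}$, then solutions of \eqref{schr} obey
\begin{equation}\label{mainest}
\|u\|_{L^q(M\times[0,1])}\le C\|f\|_{H^s(M)}.
\end{equation}
\end{theorem}

For $d\ge3$ the maximum passes from $\ssm$ to $\slg$ at $q=\frac{2(d+1)}{d-1}$, and then to $\sSob$ at $q=4$. For $d=2$ it passes directly from $\ssm$ to $\sSob$ at $q=14/3$.

The model results are the $L^4$ estimate of Zygmund \cite{Zyg} and the $L^6$ estimate of Bourgain \cite{Bou} on the circle. The case $q=4$ of Theorem~\ref{main} is in \cite{BGT04}, and Herr \cite{Herr} treated $d=3$, $q>4$, where he also reached $s=\mu(q)$. As is shown in \cite{HS}, the divisor bound and Sogge's spectral cluster estimates \cite{Sog88} suffice except when $d=2$ and $4<q<6$. Most of \cite{HS} is devoted to this last range. There the solution is decomposed by pseudodifferential cutoffs that are invariant under the geodesic flow, and pairs of pieces are sorted by the distance between their geodesics. Two estimates are then interpolated. One comes from a sixfold almost orthogonality argument modeled on Bourgain's. The other comes from the bilinear oscillatory integral estimates of H\"ormander \cite{Hor} and Lee \cite{Lee}, in the form developed in \cite{HS2}.

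The proof below treats all $d$ and $q$ together and uses none of this machinery. The spectral projection to frequencies near $n$ is controlled by an average of $e^{i\tau n}e^{-i\tau P}$ over $\tau$. The dual of \eqref{mainest} therefore involves the characters $e^{i(\tau n-tn^2)}$, and the estimates on the circle can be applied as they stand in the variables $(t,\tau)$. We are free to apply them pointwise in any isometric copy of $L^2(M)$, and we choose the copy obtained by cutting the Fourier transform into sectors. What remains is an inequality for the half-wave group, Proposition~\ref{key}, which follows by interpolation between $L^2$ and $L^1$. In $L^2$ it is Plancherel's theorem. In $L^1$ it expresses the fact that two separated points determine a direction.

Apart from the divisor bound and interpolation, we rely on two classical results. One is Lax's short-time parametrix, stated in \eqref{lax}. The other is the clustering of the spectrum of a Zoll manifold \cite{DG,Wei,CdV}: there are $\alpha\in\mathbb Z$ and $A>0$ such that
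\begin{equation}\label{spec}
\operatorname{spec}P\subset\bigcup_{k\ge1}
\Bigl[\tfrac{2\pi}T\bigl(k+\tfrac\alpha4\bigr)-\tfrac Ak,\
\tfrac{2\pi}T\bigl(k+\tfrac\alpha4\bigr)+\tfrac Ak\Bigr].
\end{equation}

Several of the ideas are borrowed. That Bourgain's $L^6$ estimate lies behind the exponent $14/3$ was discovered in \cite{HS}. Rounding the spectrum is a device from \cite{BGT05,Herr}. Chen, Duong, Lee and Yan \cite{CDLY} compared the Schr\"odinger and half-wave groups on the sphere, and applied Bourgain's estimate to zonal functions. Transference through a one-parameter group goes back to Calder\'on \cite{Cal} and Coifman and Weiss \cite{CW}; see Denson \cite{Den} for a different transference theorem on spheres. Our dyadic decomposition of $TT^*$ is a version of that of Tomas \cite{Tom}. The sectors and the kernel bound \eqref{packet} are those of Seeger, Sogge and Stein \cite{SSS}, and our isometry is a single-scale variant of Smith's transform \cite{Smi}. Counting the tubes through two separated points is a standard step in work on the Kakeya problem, such as \cite{Wol}. Our contribution is to combine these ideas by means of Proposition~\ref{key}.

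\section{Proof of Theorem~\ref{main}}

We first reduce to a dyadic estimate with integer frequencies. Scaling the metric only changes the length of the time interval, which is harmless because $e^{itP^2}$ is a unitary group on $H^s$. So we may take $T=\pi/2$, and the intervals in \eqref{spec} are then centered at integers. Let $\Pi_n$ be the spectral projection of $P$ for $[n-\frac12,n+\frac12)$, and let $Q=\sum_{n\ge0}n\Pi_n$. By \eqref{spec}, $R=P^2-Q^2$ is a bounded function of $P$. Since
\begin{equation}\label{series}
e^{itP^2}f=\sum_{m\ge0}\frac{(it)^m}{m!}\,e^{itQ^2}R^mf,
\end{equation}
it is enough to prove \eqref{mainest} for $e^{itQ^2}$. Bounded frequencies span a finite dimensional space of smooth functions, and $s>\mu(q)$. By the triangle inequality, it therefore suffices to show that
\begin{equation}\label{dyadic}
\Bigl\|\sum_{n\in\Lambda}e^{itn^2}\Pi_nf\Bigr\|_{L^q(M\times[0,1])}
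\lesssim_\e\la^{\mu(q)+\e}\|f\|_{L^2(M)},
\qquad \Lambda=\mathbb Z\cap[\la,2\la),
\end{equation}
for all $\e>0$ and all large powers of two $\la$. The Zoll hypothesis is not needed again in the proof. From now on $p\in[1,2]$ denotes the exponent conjugate to $q$.

The arithmetic input is the following form of the estimates on the circle. We include the standard proof from \cite{Bou,BGT04}.

\begin{lemma}\label{circle}
If $J$ is an interval of length $r\le1$, then
\[
\Bigl(\sum_{n\in\Lambda}\Bigl|\int_J\int_0^1e^{i(\tau n-tn^2)}h(t,\tau)\,dt\,d\tau\Bigr|^2\Bigr)^{1/2}
\lesssim_\e\la^\e B_q(r)\,\|h\|_{L^p([0,1]\times J)},
\]
where
\[
B_q(r)=\begin{cases}
r^{1/q},&2\le q\le4,\\
r^{3/q-1/2},&4\le q\le6,\\
\la^{1/2-3/q},&6\le q\le\infty.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $v=\sum_{n\in\Lambda}c_ne^{i(tn^2-\tau n)}$ with $\sum|c_n|^2=1$. By duality we must show that $\|v\|_{L^q([0,1]\times J)}\lesssim_\e\la^\e B_q(r)$, and by H\"older's inequality we need only consider $q=2,4,6,\infty$. For $q=2$ use orthogonality in $t\in[0,2\pi]$, and for $q=\infty$ use the Cauchy--Schwarz inequality.

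By the divisor bound, each of the equations $a^2+b^2=m$ and $a^2+3b^2=m$ has $O_\e((1+|m|)^\e)$ integer solutions. Parseval's identity for $v^2$ in $t$ and the Cauchy--Schwarz inequality thus give $\int_0^{2\pi}|v|^4dt\lesssim_\e\la^\e$ for each $\tau$. This settles $q=4$. If $n_1+n_2+n_3=k$ and $n_1^2+n_2^2+n_3^2=m$, then
\[
(3n_1+3n_2-2k)^2+3(n_1-n_2)^2=6m-2k^2 .
\]
So each $(k,m)$ arises from $O_\e(\la^\e)$ triples in $\Lambda^3$, and the same argument applied to $v^3$ on $[0,2\pi]^2$ settles $q=6$.
\end{proof}

To state the geometric input, fix $\beta\in C_0^\infty((1/4,4))$ with $0\le\beta\le1$ and $\beta=1$ on $[1/2,2]$, and put
\[
U(\tau)=e^{-i\tau P}\beta(P/\la).
\]
This operator has finite rank and a smooth kernel, so it acts on $L^1(M)$. We shall use pairs of intervals
\begin{equation}\label{pairs}
J=[0,r],\quad J'=[jr,(j+1)r],\qquad
j\in\begin{cases}\{2,3\},&r>\la^{-1},\\ \{0,1,2,3\},&r=\la^{-1}.\end{cases}
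\end{equation}

\begin{proposition}\label{key}
There are $\delta\in(0,1]$ and a $\sigma$-finite measure space $Z$, depending only on $(M,g)$, with the following property. Whenever $\la^{-1}\le r\le\delta/4$, there is a linear isometry $W$ from $L^2(M)$ into $L^2(Z)$ such that the operators
\[
V_\zeta F(t,\tau)=\bigl(WU(\tau)F(\,\cdot\,,t)\bigr)(\zeta),\qquad\zeta\in Z,
\]
satisfy, for $1\le p\le2$ and $J,J'$ as in \eqref{pairs},
\begin{equation}\label{keyest}
\int_Z\|V_\zeta F\|_{L^p([0,1]\times J)}\|V_\zeta G\|_{L^p([0,1]\times J')}\,d\zeta
\lesssim r\Bigl(\frac\la r\Bigr)^{(d-1)(\frac1p-\frac12)}\|F\|_p\|G\|_p .
\end{equation}
Here $\|\cdot\|_p$ is the norm of $L^p(M\times[0,1])$, and the implicit constant is independent of $\la$ and $r$.
\end{proposition}

We prove the proposition in the next section, and now deduce \eqref{dyadic} from it. We may assume that $\delta$ is a power of two and that $\la\ge4/\delta$. Let $\|F\|_p=1$ and $F_n=\int_0^1e^{-itn^2}F(\,\cdot\,,t)\,dt$. By duality, \eqref{dyadic} amounts to
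\begin{equation}\label{dual}
\sum_{n\in\Lambda}\|\Pi_nF_n\|_{L^2(M)}^2\lesssim_\e\la^{2\mu(q)+\e},\qquad\e>0.
\end{equation}
For an interval $J$, define the vector
\[
S_J=\Bigl(\int_Je^{i\tau n}U(\tau)F_n\,d\tau\Bigr)_{n\in\Lambda}\in\ell^2(\Lambda;L^2(M)).
\]
If $n\in\Lambda$ and $|\nu-n|\le\frac12$, then $\beta(\nu/\la)=1$ and $\operatorname{Re}\int_0^\delta e^{i\tau(n-\nu)}d\tau\ge\delta/2$. Hence the left side of \eqref{dual} is at most $4\delta^{-2}\|S_{[0,\delta]}\|^2$.

This squared norm is an integral over $(\tau,\tau')\in[0,\delta]^2$, which we split according to the size of $|\tau-\tau'|$. Given $(\tau,\tau')$, take the largest dyadic $r\ge\la^{-1}$ for which the dyadic intervals of length $r$ containing $\tau$ and $\tau'$ are neither equal nor adjacent. If there is none, take $r=\la^{-1}$. This tiles $[0,\delta]^2$ by squares $J\times J'$, with $O(1/r)$ squares of each dyadic side length $r\in[\la^{-1},\delta/4]$, and
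\[
\|S_{[0,\delta]}\|^2=\sum_{J\times J'}\langle S_J,S_{J'}\rangle .
\]
Translating $J$ by $a$ applies the unitary operator $e^{ia(n-P)}$ to the $n$th entry of $S_J$. Thus $|\langle S_J,S_{J'}\rangle|$ is unchanged if we translate both intervals together or exchange them. In estimating it we may therefore assume \eqref{pairs}.

Let $W$ be the isometry for the scale $r$. It preserves inner products, and it maps the $n$th entry of $S_J$ to the function
\[
\zeta\longmapsto\int_J\int_0^1e^{i(\tau n-tn^2)}V_\zeta F(t,\tau)\,dt\,d\tau .
\]
For each $\zeta$ we apply the Cauchy--Schwarz inequality in $n$ and then Lemma~\ref{circle}. Together with \eqref{keyest}, this gives
\begin{align*}
|\langle S_J,S_{J'}\rangle|
&\lesssim_\e\la^\e B_q(r)^2\int_Z\|V_\zeta F\|_{L^p([0,1]\times J)}\|V_\zeta F\|_{L^p([0,1]\times J')}\,d\zeta\\
&\lesssim\la^\e B_q(r)^2\,r\,(\la/r)^{(d-1)(\frac12-\frac1q)} .
\end{align*}
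Adding up the squares, we obtain
\begin{equation}\label{final}
\|S_{[0,\delta]}\|^2\lesssim_\e\la^\e\log\la\,
\max_{\la^{-1}\le r\le1}\,(\la/r)^{(d-1)(\frac12-\frac1q)}B_q(r)^2 .
\end{equation}
For fixed $\la$, the quantity being maximized is a multiple of a power of $r$, so the maximum occurs at an endpoint. At $r=\la^{-1}$ the quantity equals $\la^{2\slg}$ if $q\le4$ and $\la^{2\sSob}$ if $q\ge4$. At $r=1$ it equals $\la^{2\ssm}$ if $q\le6$, while for $q\ge6$ it is decreasing in $r$. This proves \eqref{dual}, and hence Theorem~\ref{main}. \qed

\medskip
\noindent\textbf{Remark.}
When $d=2$ and $q=14/3$, the quantity in \eqref{final} is $(\la/r)^{2/7}r^{2/7}=\la^{2/7}$. Thus $14/3$ is the exponent at which the bound is the same at every scale.

\section{Proof of Proposition~\ref{key}}

We begin by stating the parametrix. Near any point of $M$, choose coordinates on a neighborhood $\Omega$ in which the point is the origin and $g_{jk}(0)=\delta_{jk}$. If $\Omega$ and $|\tau|$ are small, the eikonal equation
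\[
\partial_\tau\varphi=|\nabla_x\varphi|_{g(x)},\qquad\varphi(0,x,\xi)=x\cdot\xi,
\]
has a solution that is smooth for $\xi\ne0$ and homogeneous of degree one in $\xi$. Write $e_\xi(z)=e^{iz\cdot\xi}$. For each $b\in C_0^\infty(\Omega)$ there is $\delta>0$ such that, for every $N$,
\begin{equation}\label{lax}
U(\tau)^*(be_\xi)(x)=e^{i\varphi(\tau,x,\xi)}a_\la(\tau,x,\xi)+O_N\bigl((\la+|\xi|)^{-N}\bigr)
\end{equation}
uniformly in $|\tau|\le\delta$, $x\in M$ and $\xi\in\R^d$. The amplitude vanishes unless $x\in\Omega$ and $|\xi|\approx\la$, and it satisfies $|\partial_\xi^\gamma a_\la|\le C_\gamma\la^{-|\gamma|}$.

This is Lax's construction \cite{Lax} with a frequency cutoff; see \cite[Chapters VIII and XII]{Tay}, or \cite{Dinh} for a semiclassical treatment. (To pass from the usual parametrix for $e^{i\tau P}$, with amplitude $a$ of order zero, to \eqref{lax}, write $U(\tau)^*=\frac\la{2\pi}\int\hat\beta(\la v)e^{i(\tau+v)P}dv$ and cut off smoothly to small $v$. For $|\xi|\approx\la$, each $\xi$-derivative of $e^{i(\varphi(\tau+v,x,\xi)-\varphi(\tau,x,\xi))}a$ contributes a factor $O(|v|+\la^{-1})$. Everything else is negligible after integration by parts in $v$.)

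Let $\kappa\in(0,\frac12)$ be a small constant, to be chosen in terms of $d$ alone. Since $\partial_\tau\varphi(0,0,\xi)=|\xi|$, we can take $\Omega$ and $\delta$ so small that
\begin{equation}\label{flat}
\bigl|\partial_\xi^\gamma\bigl(\partial_\tau\varphi(\tau,x,\xi)-|\xi|\bigr)\bigr|\le\kappa
\qquad\text{for }|\gamma|\le2,\ |\xi|=1,\ x\in\Omega,\ |\tau|\le\delta .
\end{equation}
Cover $M$ by finitely many such patches $\Omega_\ell$, and choose real $\psi_\ell\in C_0^\infty(\Omega_\ell)$ with $\sum\psi_\ell^2=1$. Let $|g|=\det(g_{jk})$. Fix $\delta\le1$ so that \eqref{lax} and \eqref{flat} hold in each patch with $b=\psi_\ell|g|^{-1/4}$.

\medskip
\noindent\textbf{The isometry.}
Put $\theta=(\la r)^{-1/2}\le1$. Fix a real radial $\chi\in C_0^\infty(\R^d)$, supported in the unit ball, with $\chi(0)=1$. For $\omega\in S^{d-1}$ let
\[
\chi_\omega(\xi)=c_\theta\,\chi\bigl(\theta^{-1}(\xi/|\xi|-\omega)\bigr).
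\]
By rotation invariance we can choose $c_\theta\approx\theta^{-(d-1)/2}$ so that $\int_{S^{d-1}}\chi_\omega(\xi)^2d\omega=1$ for all $\xi\ne0$. Let $Z$ consist of one copy of $\R^d\times S^{d-1}$ for each $\ell$. Using the coordinates of $\Omega_\ell$, define
\[
Wh(\ell,z,\omega)=\chi_\omega(D)\bigl(\psi_\ell|g|^{1/4}h\bigr)(z).
\]
Plancherel's theorem gives $\|Wh\|_{L^2(Z)}^2=\sum_\ell\int\psi_\ell^2|h|^2|g|^{1/2}dz=\|h\|_{L^2(M)}^2$.

It follows that $\int_Z\|V_\zeta F\|_{L^2([0,1]\times J)}^2d\zeta\le r\|F\|_2^2$, and likewise for $J'$. This gives \eqref{keyest} for $p=2$. The left side of \eqref{keyest} is the norm of $V_\zeta F(t,\tau)\,V_\zeta G(t',\tau')$ in $L^1_\zeta(L^p_{t,\tau,t',\tau'})$, and this product is bilinear in $(F,G)$. By complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BL}, it remains to treat $p=1$. Let $w(\zeta;\tau,x)$ be the kernel of $WU(\tau)$. By Fubini's theorem, the case $p=1$ follows from
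\begin{equation}\label{L1}
\int_J\int_{J'}\int_Z|w(\zeta;\tau,x)|\,|w(\zeta;\tau',x')|\,d\zeta\,d\tau'\,d\tau\lesssim r(\la\theta)^{d-1},
\qquad x,x'\in M,
\end{equation}
because $\la\theta=(\la/r)^{1/2}$.

\medskip
\noindent\textbf{The size of the kernel.}
We work with one $\ell$ at a time and drop it from the notation. The Fourier transform of $\psi|g|^{1/4}U(\tau)h$ at $\xi$ is $\langle h,U(\tau)^*(be_\xi)\rangle_{L^2(M)}$. By \eqref{lax}, the main term of $w$ is therefore
\[
w_0(z,\omega;\tau,x)=(2\pi)^{-d}\int e^{i(z\cdot\xi-\varphi(\tau,x,\xi))}\chi_\omega(\xi)\,\overline{a_\la(\tau,x,\xi)}\,d\xi .
\]
Plancherel's theorem shows that $\|w_0\|_{L^2(dz\,d\omega)}\lesssim\la^{d/2}$ and $\|w-w_0\|_{L^2(dz\,d\omega)}\lesssim_N\la^{-N}$, uniformly in $\tau$ and $x$. By the Cauchy--Schwarz inequality we may replace $w$ by $w_0$ in \eqref{L1}, and then assume that $x,x'\in\Omega$.

Let $L_\omega$ be the linear map that dilates by $\la$ in the direction $\omega$ and by $\la\theta$ in the orthogonal directions. Let $y=\nabla_\xi\varphi(\tau,x,\omega)$. We claim that
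\begin{equation}\label{packet}
|w_0(z,\omega;\tau,x)|\lesssim c_\theta\det L_\omega\,\bigl(1+|L_\omega(z-y)|\bigr)^{-d-2},
\qquad0\le\tau\le4r .
\end{equation}
Rotate so that $\omega=(1,0,\dots,0)$, and substitute $\xi=L_\omega\eta=(\la\eta_1,\la\theta\eta')$. The amplitude $c_\theta^{-1}\chi_\omega\overline{a_\la}$ is then supported where $\eta_1\approx1$ and $|\eta'|\lesssim1$, and its $\eta$-derivatives of each order are uniformly bounded. By homogeneity and Taylor's formula,
\[
\varphi(\tau,x,L_\omega\eta)-y\cdot L_\omega\eta
=\frac{\la\theta^2}{\eta_1}\int_0^1(1-v)\,
\bigl\langle\varphi''_{\xi'\xi'}\bigl(\tau,x,(1,v\theta\eta'/\eta_1)\bigr)\eta',\eta'\bigr\rangle\,dv .
\]
The Hessian $\varphi''_{\xi\xi}$ vanishes at $\tau=0$, so it and its $\xi$-derivatives are $O(r)$ here. Since $\la\theta^2r=1$, the right side has uniformly bounded $\eta$-derivatives, and its exponential can be absorbed into the amplitude. The remaining phase is $L_\omega(z-y)\cdot\eta$, and integration by parts gives \eqref{packet}.

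Fix $\tau\in J$ and $x,x'\in\Omega$, and set
\[
Y=Y(\tau',\omega)=\nabla_\xi\varphi(\tau',x',\omega)-\nabla_\xi\varphi(\tau,x,\omega).
\]
The convolution of $(1+|\cdot|)^{-d-2}$ with itself is $O((1+|\cdot|)^{-d-2})$, and $c_\theta^2\det L_\omega\approx\la^d$. So \eqref{packet} yields
\begin{equation}\label{overlap}
\begin{aligned}
\int_{\R^d}|w_0(z,\omega;\tau,x)|\,|w_0(z,\omega;\tau',x')|\,dz
&\lesssim\la^d(1+|L_\omega Y|)^{-d-2}\\
&\le\la^d(1+\la|\omega\cdot Y|)^{-2}(1+\la\theta|Y|)^{-d}.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Two points determine a direction.}
We show that the last two factors in \eqref{overlap} localize $\tau'$ and $\omega$, respectively. By Euler's identity, $\omega\cdot Y=\varphi(\tau',x',\omega)-\varphi(\tau,x,\omega)$. The $\tau'$-derivative of this function is at least $1/2$ by \eqref{flat}. Hence, for every $\omega$,
\begin{equation}\label{time}
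\int_{J'}(1+\la|\omega\cdot Y|)^{-2}\,d\tau'\lesssim\la^{-1}.
\end{equation}

Let $(\tau_0,\omega_0)$ minimize $|Y|$ on $J'\times S^{d-1}$. We claim that
\begin{equation}\label{angle}
1+\la\theta|Y(\tau',\omega)|\gtrsim1+\theta^{-1}|\omega-\omega_0|
\qquad\text{on }J'\times S^{d-1}.
\end{equation}
If $r=\la^{-1}$, then $\theta=1$ and there is nothing to prove. Otherwise \eqref{pairs} gives $\tau'-\tau\ge r$ and $\tau_0-\tau\ge r$, so that
\begin{align*}
|(\tau'-\tau)\omega-(\tau_0-\tau)\omega_0|^2
&=|\tau'-\tau_0|^2+(\tau'-\tau)(\tau_0-\tau)|\omega-\omega_0|^2\\
&\ge|\tau'-\tau_0|^2+r^2|\omega-\omega_0|^2 .
\end{align*}
Integrating \eqref{flat} in time from $0$, and using $0\le\tau,\tau'\le4r$, we find that
\[
Y=x'-x+(\tau'-\tau)\omega+E(\tau',\omega),\qquad
|\partial_{\tau'}E|\le C_d\kappa,\quad|\nabla_\omega E|\le C_d\kappa r .
\]
Joining $\omega$ to $\omega_0$ by an arc of a great circle, we see that the values of $E$ at $(\tau',\omega)$ and $(\tau_0,\omega_0)$ differ by at most $2C_d\kappa(|\tau'-\tau_0|+r|\omega-\omega_0|)$. If $\kappa$ is small enough, we conclude that
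\[
2|Y(\tau',\omega)|\ge|Y(\tau',\omega)-Y(\tau_0,\omega_0)|\ge\tfrac12r|\omega-\omega_0| .
\]
This gives \eqref{angle}, since $\la\theta r=\theta^{-1}$.

By \eqref{angle} and \eqref{time}, the integral of \eqref{overlap} over $J'\times S^{d-1}$ is at most a constant times
\[
\la^{d-1}\int_{S^{d-1}}\bigl(1+\theta^{-1}|\omega-\omega_0|\bigr)^{-d}\,d\omega\lesssim(\la\theta)^{d-1}.
\]
Integrating over $\tau\in J$ proves \eqref{L1}, and with it Proposition~\ref{key}. \qed

\section{Sharpness of Theorem~\ref{main}}

For completeness we recall from \cite[Section 4]{HS} why \eqref{mainest} forces $s\ge\mu(q)$. Suppose that \eqref{mainest} holds, and normalize $T=\pi/2$ as before. Exchanging $P$ and $Q$ in \eqref{series} shows that it also holds for $e^{itQ^2}$. Taking $f$ in the range of $\Pi_n$ then gives $\|\Pi_n\|_{L^2\to L^q}\lesssim n^s$. On any compact manifold, such a bound for unit spectral windows requires $s\ge\max\{\ssm,\slg\}$; see \cite[Section 5.1]{SogBook}.

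Next fix $x_0\in M$ and let $f(x)=\beta(P/\la)(x,x_0)$. The pointwise Weyl law gives $\|f\|_{H^s}\approx\la^{s+d/2}$, and also $\operatorname{Re}u(x_0,t)\gtrsim\la^d$ for $0\le t\le(4\la)^{-2}$. For these $t$, Bernstein's inequality implies $\|u(\,\cdot\,,t)\|_{L^q(M)}\gtrsim\la^{d-d/q}$. Thus $\la^{d-(d+2)/q}\lesssim\la^{s+d/2}$ for all large $\la$, which means that $s\ge\sSob$.

\end{document}
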